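\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Sharp heat kernel estimates and symmetrization\\
at fixed ground state energy}
\author{Claude}
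\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a symmetrization principle for semigroups dominated by the free heat
semigroup on $\R^d$, in which the comparison ball has the same ground state energy
as the generator. No assumption on the volume is made. The principle is an
inequality of Brascamp--Lieb--Luttinger type for products of semigroup operators
and multiplication operators. It implies that, at every time, the heat kernel is
bounded by the heat kernel of the ball at its centre, multiplied by the exact
Gaussian factor. Among Dirichlet Laplacians on domains, equality occurs only for
balls. We also show that the ball maximizes the $L_p$--$L_q$-norm of the semigroup
at all times if and only if $p\le2\le q$, and we obtain a Faber--Krahn inequality
for Schr\"odinger operators at fixed unperturbed ground state energy.

\vspace{8pt}\noindent
MSC 2020: 35K08, 35P15, 35J10, 47D06, 49Q10

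\vspace{2pt}\noindent
Keywords: heat kernel estimates, symmetrization, ground state energy,
isoperimetric inequalities, Schr\"odinger operators
\end{abstract}

\section{Introduction and main results}\label{sec_intro}

In \cite{vog15}, Vogt obtained a Gaussian heat kernel bound in which both the
Gaussian factor and the exponential rate of decay are exact. His bound depends on
the operator only through its ground state energy. The purpose of this paper is to
solve the extremal problem behind that estimate: how large can a heat kernel be at
time $t$ if the ground state energy is prescribed? The answer is given by a ball,
for every $t$, and it is a special case of a general symmetrization principle.

Let $d\in\N$, let $\Omega\subseteq\R^d$ be measurable, and let $H$ be a selfadjoint
operator in $L_2(\Omega)$ such that
\begin{equation}\label{dom}
  |e^{-tH}f| \le e^{t\Delta}|f| \qquad \bigl(t\ge0,\ f\in L_2(\Omega)\bigr),
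  \qquad\quad E := \inf\sigma(H) > 0.
\end{equation}
Functions on $\Omega$ are extended by zero, and an operator on $L_2(\Omega)$ acts on
$L_2(\R^d)$ by first restricting to $\Omega$. Dirichlet Laplacians on open sets
satisfy the domination in \eqref{dom}, also in the presence of absorption potentials
and magnetic fields. We write $p_t$ for the integral kernel of $e^{-tH}$. For
positivity preserving semigroups, \cite{vog15} gives
\begin{equation}\label{vogt}
  p_t(x,y) \le \Bigl(\frac{eE}{2\pi d}\Bigr)^{d/2}
  \exp\Bigl(-Et-\frac{|x-y|^2}{4t}\Bigr) \qquad \bigl(t\ge\tfrac{d}{2E}\bigr),
\end{equation}
which improves an earlier bound of Ouhabaz \cite{ouh06}.

Let $j_{\nu,k}$ be the $k$-th positive zero of the Bessel function $J_\nu$.
Throughout the paper,
\[
  B := B(0,R), \qquad R := j_{d/2-1,1}\,E^{-1/2},
\]
so that the Dirichlet Laplacian $-\Delta_B$ has ground state energy $E$. We denote
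its heat kernel by $p_t^B$ and its positive normalized ground state by $\varphi$.
Our first main result reads as follows.

\begin{theorem}\label{hke}
Assume \eqref{dom}. Then
\[
  |p_t(x,y)| \le p_t^B(0,0)\exp\Bigl(-\frac{|x-y|^2}{4t}\Bigr)
  \qquad (t>0,\ \text{a.e. } x,y\in\Omega).
\]
If $-H$ is the Dirichlet Laplacian on a connected open set $\Omega$ that is not a
ball up to a null set, then the inequality is strict for all $t>0$ and all
$x,y\in\Omega$.
\end{theorem}

\begin{remarks}
(a) Equality holds for $\Omega=B$ and $x=y=0$. Hence every estimate
$|p_t(x,y)|\le C(t,E)e^{-|x-y|^2/4t}$ that is valid under \eqref{dom} is contained
in Theorem~\ref{hke}. With $j_k:=j_{d/2-1,k}$ the optimal function is
\[
  p_t^B(0,0) = \frac{4}{(4\pi R^2)^{d/2}\,\Gamma(d/2)}
  \sum_{k=1}^\infty \frac{j_k^{d-2}}{J_{d/2}(j_k)^2}\,e^{-j_k^2t/R^2}.
\]
For $d=3$ this equals $(2\pi^2)^{-1}E^{3/2}\sum_k k^2e^{-k^2Et}$. We do not
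determine the largest value of $|p_t(x,y)|$ for a prescribed distance $|x-y|>0$.

(b) For the Dirichlet Laplacian on an open set $\Omega$, classical symmetrization
gives
\begin{equation}\label{classical}
  p_t(x,y) \le p_t^{\Omega^*}(0,0),
\end{equation}
where $\Omega^*$ is the centred ball with the volume of $\Omega$; see
\cite{bll74,ban76}. By the Faber--Krahn inequality $B\subseteq\Omega^*$, so
Theorem~\ref{hke} is stronger. Unlike \eqref{classical}, it has the correct decay
as $t\to\infty$, and it retains information about $\Omega$ if the volume is
infinite.

(c) Two known isoperimetric inequalities are consequences of the case $x=y$.
Letting $t\to\infty$ gives Chiti's bound $\|\psi\|_\infty\le\varphi(0)\|\psi\|_2$
for a ground state $\psi$ \cite{chi82}. Subtracting from the free heat kernel and
integrating in $t$ shows, for $d\ge3$, that the harmonic radius of a domain is at
most $R$. This is Hersch's inequality; see \cite{bafl96}.
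\end{remarks}

The second main result determines all the $L_p$--$L_q$-norms for which the ball is
extremal at all times.

\begin{theorem}\label{pq}
Let $1\le p,q\le\infty$.

\textup{(a)} If $p\le2\le q$, then \eqref{dom} implies
\[
  \|e^{-tH}\|_{p\to q} \le \|e^{t\Delta_B}\|_{p\to q} \qquad (t>0).
\]

\textup{(b)} If $p>2$ or $q<2$, then there exists $0\le V\in L_\infty(\R^d)$ such
that $H=-\Delta+V$ has ground state energy $E$ and
$\|e^{-tH}\|_{p\to q}\big/\|e^{t\Delta_B}\|_{p\to q}\to\infty$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The usual parabolic comparison theorems \cite{ban76,alt90} bound the integrals of
the rearranged solution over centred balls, and thus its $L_1$-norm. By part (b), no
theorem of that kind can hold for the ball $B$. For upper bounds on the growth of
$e^{Et}\|e^{-tH}\|_{\infty\to\infty}$ we refer to \cite{ouh06,vog19}.
\end{remark}

Both theorems rest on our third main result, for which selfadjointness is not
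needed. We say that a $C_0$-semigroup $T$ on $L_2(\Omega)$, for some measurable
$\Omega\subseteq\R^d$, is \emph{of class $\Sc(E)$} if there exists $\xi\in\R^d$
such that
\[
  \|T(t)\|_{2\to2}\le e^{-Et}, \qquad
  |T(t)f| \le \bigl(e^{t\Delta}|f|\bigr)(\,\cdot-2t\xi)
  \qquad \bigl(t\ge0,\ f\in L_2(\Omega)\bigr).
\]
Under \eqref{dom} the semigroup $(e^{-tH})_{t\ge0}$ is of this class, with $\xi=0$.
The symmetric decreasing rearrangement of a measurable function $a$ on $\R^d$ is
\[
  a^*(x) := \inf\bigl\{c\ge0;\ \operatorname{vol}[\,|a|>c\,]
  \le \operatorname{vol}B(0,|x|)\bigr\}.
\]

\begin{theorem}\label{main}
Let $n\in\N$, let $T_1,\dots,T_n$ be of class $\Sc(E)$, let $t_1,\dots,t_n>0$, and
let $a_0,\dots,a_n\in L_\infty(\R^d)$. Then
\[
  \bigl\|a_nT_n(t_n)\,a_{n-1}\cdots a_1T_1(t_1)\,a_0\bigr\|_{2\to2}
  \le \bigl\|a_n^*e^{t_n\Delta_B}a_{n-1}^*\cdots a_1^*e^{t_1\Delta_B}a_0^*\bigr\|_{2\to2}.
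\]
\end{theorem}

\begin{remarks}
(a) For the Dirichlet Laplacian on $\Omega$, the inequality of Brascamp, Lieb and
Luttinger \cite{bll74} gives this estimate with $\Omega^*$ in place of $B$.
Theorem~\ref{main} says that one may discard the parts of all the $a_k^*$ that lie
outside the smaller ball $B$. The semigroups $T_k$ may act on different sets, so
moving domains are included.

(b) Comparison with a ball that has the same spectral data is well established for
elliptic problems. It goes back to Payne and Rayner \cite{para72}, Kohler-Jobin
\cite{koh78} and Chiti \cite{chi82}; for later work see
\cite{bra14,cara14,cfmw26,abc26}. Chiti's result is the closest one. Taking $n=1$,
$a_0=1$ and $t_1\to\infty$ in Theorem~\ref{main} gives
$\|a\psi\|_2\le\|a^*\varphi\|_2$ for a normalized ground state $\psi$, which is his
comparison in its $L_2$-form. His proof counts the crossings of two eigenfunctions.
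We are not aware of an earlier comparison with $B$ for the heat flow at finite times.

(c) Theorems~\ref{main} and~\ref{pq}(a) also hold for operators in divergence form,
and on manifolds with a Euclidean isoperimetric inequality; see
Remark~\ref{manifolds}.
\end{remarks}

As an application we obtain a Faber--Krahn inequality for Schr\"odinger operators.
For bounded $W\ge0$ it states that
$\inf\sigma(H-W)\ge\inf\sigma(-\Delta_B-W^*)$.

\begin{corollary}\label{potential}
Assume \eqref{dom}, and let $\tau$ be the closed form associated with $H$. Let
$W\ge0$ be measurable and $\lambda\in\R$. If
\[
  \|\nabla v\|_2^2-\int_B W^*|v|^2 \ge \lambda\|v\|_2^2
  \qquad \bigl(v\in H_0^1(B)\bigr),
\]
then $\tau(u)-\int W|u|^2\ge\lambda\|u\|_2^2$ for all $u\in D(\tau)$.
\end{corollary}

The deduction takes only a few lines, so we include it here.

\begin{proof}
By monotone convergence we may assume that $W$ is bounded. For small $h>0$ put
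$a:=e^{hW/2}$. In the sense of forms on $L_2(B)$ we have
\[
  1-h\Delta_B \ge 1+h(W^*+\lambda) \ge e^{h\lambda-Ch^2}(a^*)^2,
\]
with $C$ independent of $h$. Since $e^{h\Delta_B}\le(1-h\Delta_B)^{-1}$ in the same
sense, it follows that $\|a^*e^{h\Delta_B}a^*\|_{2\to2}\le e^{-h\lambda+Ch^2}$. By
Theorem~\ref{main} the same bound holds for $ae^{-hH}a$. Hence
\[
  \langle e^{-hH}u,u\rangle \le e^{-h\lambda+Ch^2}\int e^{-hW}|u|^2
  \qquad \bigl(u\in D(\tau)\bigr).
\]
The two sides agree at $h=0$, and comparing their derivatives there gives the claim.
\end{proof}

\begin{remark}
Let $d\ge3$. The improved Hardy inequality of Brezis and V\'azquez
\cite[Thm.~4.1]{brva97} has the remainder term $j_{0,1}^2R^{-2}\|v\|_2^2$ on $B$.
Corollary~\ref{potential} therefore yields
\[
  \tau(u) \ge \frac{(d-2)^2}{4}\int\frac{|u|^2}{|x|^2}\,dx
  + \Bigl(\frac{j_{0,1}}{j_{d/2-1,1}}\Bigr)^2 E\,\|u\|_2^2
  \qquad \bigl(u\in D(\tau)\bigr).
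\]
Both constants are sharp for $\Omega=B$. The remainder is expressed by the ground
state energy, whereas in \cite{brva97} it is expressed by the volume.
\end{remark}

The remaining sections are arranged as follows. In Section~\ref{sec_energy} we
derive a differential inequality for the rearrangement of $T(s)u$ that uses the
domination and the spectral bound simultaneously. In Section~\ref{sec_weighted} we
turn it into a weighted estimate, where the weight is the quotient of a forward and
a backward solution of the heat equation in $B$. The three theorems are proved in
Section~\ref{sec_proofs}.

\section{Energy inequalities for dominated semigroups}\label{sec_energy}

In this section $T$ is a semigroup of class $\Sc(E)$ on $L_2(\Omega)$, with
generator $-H$. We write $k_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and
$\sgn z:=z/|z|$, with $\sgn0:=1$.

Radial functions are identified with functions of $r=|x|$, and a prime denotes the
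derivative with respect to $r$. Integrals without a differential are taken with
respect to Lebesgue measure on $\R^d$. The words ``increasing'' and ``decreasing''
are meant in the weak sense. We put
\[
  \Dc := \bigl\{v\in L_2(\R^d);\ v\ge0,\ v\text{ radial and decreasing}\bigr\}.
\]
We use three standard facts about rearrangements (see \cite{besh88,lilo01}). The map
$u\mapsto u^*$ is a contraction on $L_2(\R^d)$. The P\'olya--Szeg\H{o} inequality
$\|\nabla u^*\|_2\le\|\nabla u\|_2$ holds for $0\le u\in H^1(\R^d)$. Finally,
\begin{equation}\label{HL}
  \int(au)^*v \le \int a^*u^*v
  \qquad \bigl(a\in L_\infty(\R^d),\ u\in L_2(\R^d),\ v\in\Dc\bigr).
\end{equation}

The first lemma is an inequality of Stroock--Varopoulos type; cf.\ \cite{var85}.
Some care is needed because $T$ is neither symmetric nor positivity preserving.

\begin{lemma}\label{energy}
Let $K\colon[0,\infty)\to[0,\infty)$ be increasing and Lipschitz continuous,
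$K(0)=0$, and let $G(a):=\int_0^aK'(c)^2\,dc$. If $u\in D(H)$, then
$u^*\in H^1(\R^d)$ and
\begin{equation}\label{energy-est}
  \Re\bigl\langle Hu,G(|u|)\sgn u\bigr\rangle
  \ge \max\bigl\{\|\nabla K(u^*)\|_2^2,\ E\|K(u^*)\|_2^2\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
(i) Put $U:=|u|$, $\zeta:=\sgn u$ and $T_0(h)f:=(e^{h\Delta}f)(\cdot-2h\xi)$. By
the Dunford--Pettis theorem $T(h)$ has a kernel $p_h$, and
$|p_h(x,y)|\le k_h(x-y-2h\xi)$. Thus
\[
  \Re\bigl(p_h(x,y)\zeta(y)\overline{\zeta(x)}\bigr)
  = \bigl(1-\nu_h(x,y)\bigr)k_h(x-y-2h\xi), \qquad 0\le\nu_h\le2.
\]
We substitute $y=x-2h\xi-\sqrt h\,z$ and regard $\nu_h$ as a function of $(x,z)$.
Let $d\mu:=k_1(z)\,dz\,dx$ and $f_h(x,z):=f(x-2h\xi-\sqrt h\,z)$. For real-valued
$f,g\in L_2(\Omega)$ we then have
\begin{equation}\label{split}
  \Re\bigl\langle(1-T(h))(f\zeta),g\zeta\bigr\rangle
  = \bigl\langle(1-T_0(h))f,g\bigr\rangle + \int\nu_hf_hg\,d\mu.
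\end{equation}
For $f=g=U$ the left hand side is $O(h)$ as $h\to0$, and both terms on the right
are non-negative. By Plancherel's theorem and Fatou's lemma we get
$U\in H^1(\R^d)$, hence $u^*\in H^1(\R^d)$. Moreover,
\begin{equation}\label{nu-small}
  \int\nu_hU_hU\,d\mu = O(h).
\end{equation}

For real-valued $f,g\in H^1(\R^d)$ one has
\[
  h^{-1}\langle(1-T_0(h))f,g\rangle
  \to \langle\nabla f,\nabla g\rangle+2\langle\xi\cdot\nabla f,g\rangle
  \qquad (h\to0).
\]
For both pairs $(f,g)=(U,G(U))$ and $(f,g)=(K(U),K(U))$ this limit equals
$\|\nabla K(U)\|_2^2$, since the first order term is the integral of a derivative
of a $W_1^1$-function. Applying \eqref{split} to the two pairs, and using
$\|T(h)\|\le e^{-Eh}$ for the second one, we obtain
\begin{align*}
  \Re\langle Hu,G(U)\zeta\rangle
   &= \|\nabla K(U)\|_2^2 + \lim_{h\to0}\frac1h\int\nu_hU_hG(U)\,d\mu, \\
  E\|K(U)\|_2^2
   &\le \|\nabla K(U)\|_2^2 + \liminf_{h\to0}\frac1h\int\nu_hK(U_h)K(U)\,d\mu.
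\end{align*}
Since $K(U)^*=K(u^*)$, the first line and the P\'olya--Szeg\H{o} inequality give
the first bound in \eqref{energy-est}. For the second bound it remains to show that
\begin{equation}\label{remains}
  \limsup_{h\to0}\frac1h\int\nu_h\bigl(K(U_h)K(U)-U_hG(U)\bigr)\,d\mu \le 0.
\end{equation}

(ii) Let $L$ be the Lipschitz constant of $K$. For $0\le b\le a$, the number
$aK(b)-bK(a)=(a-b)K(b)-b(K(a)-K(b))$ is a difference of two elements of
$[0,Lb(a-b)]$. Also $K(a)^2\le aG(a)$ by the Cauchy--Schwarz inequality. Hence, for
all $a>0$ and $b\ge0$,
\[
  K(b)K(a)-bG(a) \le \frac{K(a)}{a}\bigl(aK(b)-bK(a)\bigr)
  \le L^2\sqrt{ab}\,|a-b|,
\]
and the left hand side vanishes for $a=0$. By \eqref{nu-small} and the
Cauchy--Schwarz inequality, \eqref{remains} follows once we know that
$h^{-1}\int\nu_h|U_h-U|^2\,d\mu\to0$.

We have $h^{-1/2}(U_h-U)\to-z\cdot\nabla U$ in $L_2(\mu)$, so it suffices to show
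$\int\nu_h|z\cdot\nabla U|^2\,d\mu\to0$. From \eqref{nu-small} and $U_h\to U$ we see
that $\nu_h\to0$ in measure with respect to $U^2\mu$. The finite measure
$|z\cdot\nabla U|^2\mu$ is absolutely continuous with respect to $U^2\mu$, because
$\nabla U=0$ a.e.\ on $[U=0]$. As $\nu_h\le2$, the assertion follows.
\end{proof}

The two lower bounds in \eqref{energy-est} can be combined, by dividing the energy
on each level set between them. This is done in the next lemma. The flux $J$ in its
proof is familiar from Talenti's method \cite{tal76}.

\begin{lemma}\label{flux}
Let $u\in D(H)$ and $w_s:=(T(s)u)^*$. Then $s\mapsto w_s\in L_2(\R^d)$ is Lipschitz
continuous, hence differentiable a.e. Let $s>0$ be a point of differentiability,
$w:=w_s$ and $\dot w:=\partial_sw_s$. Let $v\in\Dc$ be locally absolutely continuous
on $(0,\infty)$, and let $\ell\ge0$ be a measurable function on $(0,\infty)$ with
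$\ell^2\le w'v'$ a.e. Then
\[
  -\langle\dot w,v\rangle \ge \int(w'v'-\ell^2) + E\int g^2,
  \qquad\text{where } g(r):=\int_r^\infty\ell(\rho)\,d\rho.
\]
\end{lemma}
\begin{proof}
The Lipschitz continuity holds since rearrangement is a contraction. By
Lemma~\ref{energy}, $w$ is locally absolutely continuous on $(0,\infty)$. Put
$J(r):=-\int_{B(0,r)}\dot w$, and let $\sigma(r)$ be the surface measure of
$\partial B(0,r)$. By Fubini's theorem,
\begin{equation}\label{J-repr}
  -\langle\dot w,\eta\rangle = \int_0^\infty J|\eta'|\,dr
\end{equation}
for all $\eta\in\Dc$ that are locally absolutely continuous on $(0,\infty)$.

Let $K,G$ be as in Lemma~\ref{energy}, and let $\Psi(a):=\int_0^aG(c)\,dc$. The
functional $f\mapsto\int\Psi(|f|)$ is real Fr\'echet differentiable on $L_2$, with
gradient $G(|f|)\sgn f$, and it is invariant under rearrangement. By
Lemma~\ref{energy} it decreases along $T(\cdot)u$, and
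\begin{equation}\label{w-energy}
  -\langle\dot w,G(w)\rangle
  \ge \max\bigl\{\|\nabla K(w)\|_2^2,\ E\|K(w)\|_2^2\bigr\}.
\end{equation}
Choosing $K'=\eps^{-1/2}\ind_{(c,c+\eps)}$ and letting $\eps\to0$, we see that
$\int(w_s-c)^+$ decreases in $s$ for every $c>0$. The same is then true of
\[
  \int_{B(0,r)}w_s = \inf_{c>0}\Bigl(c\operatorname{vol}B(0,r)+\int(w_s-c)^+\Bigr).
\]
Therefore $J\ge0$.

Now let $k\ge0$ be a bounded Borel function on $[0,\infty)$. For $c>0$ let $r(c)$
be the radius of the ball $[w>c]$, and choose $K(a):=\int_0^ak(r(c))\,dc$. At every
point $\rho$ with $w'(\rho)<0$ we have $r(w(\rho))=\rho$. By substitution it follows
that
\[
  K(w(r)) = \int_r^\infty k|w'|\,d\rho, \qquad
  G(w(r)) = \int_r^\infty k^2|w'|\,d\rho.
\]
Thus \eqref{J-repr} and \eqref{w-energy} yield
\begin{equation}\label{k-est}
  \int_0^\infty Jk^2|w'|\,dr
  \ge \max\Bigl\{\int_0^\infty\sigma k^2|w'|^2\,dr,\
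  E\int\Bigl(\int_{|x|}^\infty k|w'|\,d\rho\Bigr)^2dx\Bigr\}.
\end{equation}
Since $k$ is arbitrary and $J\ge0$, the first bound shows that $J\ge\sigma|w'|$ a.e.
By monotone convergence, \eqref{k-est} extends to unbounded $k$.

We take $k:=\ell/|w'|$ where $w'\ne0$, and $k:=0$ elsewhere. Then $k|w'|=\ell$ and
$k^2|w'|\le|v'|$ a.e., so
\begin{align*}
  -\langle\dot w,v\rangle
   &= \int_0^\infty J\bigl(|v'|-k^2|w'|\bigr)\,dr + \int_0^\infty Jk^2|w'|\,dr \\
   &\ge \int_0^\infty\sigma\,(w'v'-\ell^2)\,dr + E\int g^2. \qedhere
\end{align*}
\end{proof}

\section{Weighted estimates}\label{sec_weighted}

We first describe the weights. Let $X$ be the space of real-valued continuous radial
functions on $\overline B$, with the supremum norm. Every $\alpha\in X$ is extended
to $\R^d$ by the \emph{constant} $\alpha(R)$. Let $\Cc$ be the set of strictly
positive decreasing elements of $X$. We define
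\[
  S(t)\alpha := e^{Et}\varphi^{-1}e^{t\Delta_B}(\varphi\alpha), \qquad
  \gamma := \varphi'/\varphi, \qquad
  L\alpha := \Delta\alpha+2\gamma\alpha'.
\]
The operators $S(t)$ are selfadjoint in $L_2(B,\varphi^2dx)$.

\begin{lemma}\label{ball}
\textup{(a)} $S$ is a positive $C_0$-semigroup on $X$ with $S(t)1=1$. For $t>0$,
$S(t)$ maps the radial functions in $L_2(B,\varphi^2dx)$ boundedly into $X$.

\textup{(b)} Let $\alpha\in\Cc$ and $\alpha_t:=S(t)\alpha$. Then $\alpha_t\in\Cc$.
The function $(t,x)\mapsto\alpha_t(x)$ is smooth on $(0,\infty)\times\overline B$,
and for $t>0$ one has $\partial_t\alpha_t=L\alpha_t$ in $B$ and $\alpha_t'(R)=0$.

\textup{(c)} The function $t\mapsto\alpha_t(R)$ is increasing. If $\alpha$ is not
constant, then $\alpha_t(R)>\alpha(R)$ for all $t>0$.
\end{lemma}
\begin{proof}
For $f\in L_2(B)$, the function $e^{t\Delta_B}f$ is smooth on
$(0,\infty)\times\overline B$ and vanishes on $\partial B$. Since
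$\varphi'(R)\ne0$, division by $\varphi$ preserves smoothness. This gives the
smoothness and boundedness assertions. The equation
$\partial_t\alpha_t=L\alpha_t$ is a direct computation. Multiplying it by $\varphi$
and letting $r\to R$ we get $\alpha_t'(R)=0$. Clearly $S(t)$ is positive and
$S(t)1=1$, so $S(t)$ is a contraction on $X$.

Suppose that $\alpha\in X$ is smooth, and constant near $r=0$ and near $r=R$. Then
$\varphi\alpha$ lies in the domain of every power of $\Delta_B$, so $\alpha_t$ is
smooth on $[0,\infty)\times\overline B$. Such $\alpha$ are dense in $X$, which
proves strong continuity. Assume in addition that $\alpha$ is decreasing, and put
$\omega:=r^{d-1}\varphi^2$ and $z:=\omega\alpha_t'$. Then
$\partial_t\alpha_t=z'/\omega$, and hence
\[
  \partial_tz = z''-\frac{\omega'}{\omega}z' \qquad (t>0,\ 0<r<R).
\]
The function $z$ is continuous on $[0,\infty)\times[0,R]$, vanishes for
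$r\in\{0,R\}$, and is non-positive for $t=0$. For $\eps,t_0>0$ the equation excludes
a positive maximum of $z-\eps t$ on $[0,t_0]\times[0,R]$. Thus $z\le0$. By uniform
approximation, $\alpha_t$ is decreasing for every $\alpha\in\Cc$.

Finally, $\alpha_t\ge\alpha_t(R)$ implies
$\alpha_{t+s}=S(s)\alpha_t\ge\alpha_t(R)$ for $s,t\ge0$. This proves strict
positivity and the monotonicity in (c). The last assertion is Hopf's boundary point
lemma for $e^{t\Delta_B}\bigl(\varphi\,(\alpha-\alpha(R))\bigr)$.
\end{proof}

For $u\in L_2(\R^d)$ and strictly positive $m\in X$ we define
\begin{equation}\label{Phi}
  \Phi(u;m) := \sup_{v\in\Dc}\int\bigl(2u^*v-mv^2\bigr).
\end{equation}
This functional is increasing in $|u|$, and
\begin{equation}\label{Phi-basic}
  \Phi(u;1)=\|u\|_2^2, \qquad \Phi(u;m)\le\int\frac{(u^*)^2}{m}, \qquad
  \Phi(u;cm)=\frac1c\,\Phi(u;m) \quad (c>0).
\end{equation}
The supremum in \eqref{Phi} is attained at the projection $v$ of $u^*/m$ onto the
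closed convex cone $\Dc$ in $L_2(\R^d,m\,dx)$. Hence
\begin{equation}\label{proj}
  \Phi(u;m)=\int u^*v=\int mv^2, \qquad
  \int(mv-u^*)\eta\ge0 \quad (\eta\in\Dc).
\end{equation}
In particular $\|v\|_2\le\|u\|_2/\min m$. It follows that $\Phi$ is locally
Lipschitz continuous as a function of $(u,m)$.

The maximizer is essentially Halperin's level function \cite{hal53}. We need the
following properties.

\begin{lemma}\label{level}
Let $w:=u^*\in H^1(\R^d)$, let $m$ be Lipschitz continuous, and let $v$ be the
maximizer in \eqref{Phi}. Then $v$ is locally absolutely continuous on
$(0,\infty)$, and
\[
  w'v' = (mv)'v' \quad\text{a.e.}
\]
Moreover, $v(r)>0$ whenever $w(r)>0$.
\end{lemma}
\begin{proof}
By \eqref{proj}, the continuous function $D(r):=\int_{B(0,r)}(mv-w)$ is
non-negative, and $\int_0^\infty D\,d(-v)=\int(mv-w)v=0$. Thus $D$ vanishes on the
support $Z\subseteq(0,\infty)$ of the measure $d(-v)$. Every $r\in Z$ is therefore
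a minimum point of $D$, and the one-sided derivatives of $D$ give
\[
  m(r)v(r-) \le w(r) \le m(r)v(r+).
\]
As $v$ is decreasing, it follows that $v$ is continuous and that $v=w/m$ on $Z$.
On the components of $(0,\infty)\setminus Z$ the function $v$ is constant. By
passing to the first and the last point of $Z\cap[r_1,r_2]$, if there are any, we
obtain
\[
  0 \le v(r_1)-v(r_2) \le \int_{r_1}^{r_2}|(w/m)'|\,dr \qquad (0<r_1<r_2).
\]
So $v$ is locally absolutely continuous. We have $(mv)'=w'$ a.e.\ on $Z$ and $v'=0$
outside $Z$, which proves the identity.

Suppose that $v(r)=0$. If $Z=\varnothing$, then $v=0$, and $D\ge0$ forces $w=0$.
Otherwise $r_0:=\max Z\le r$ and $w(r)\le w(r_0)=m(r_0)v(r_0)=0$.
\end{proof}

The next proposition is the heart of the paper. Like the estimates of Davies
\cite{dav87} and the integral maximum principle \cite{gri94}, it asserts the
monotonicity of a weighted quadratic functional. Here the weight is chosen so that
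nothing is lost for the ball.

\begin{proposition}\label{weighted}
Let $T$ be of class $\Sc(E)$ on $L_2(\Omega)$, with generator $-H$. Let
$\alpha,\beta\in\Cc$, $t>0$ and $u\in L_2(\R^d)$. Then
\[
  \Phi\Bigl(T(t)u;\frac{S(t)\alpha}{\beta}\Bigr)
  \le e^{-2Et}\,\Phi\Bigl(u;\frac{\alpha}{S(t)\beta}\Bigr).
\]
The inequality is strict if $u\in D(H)$, $\alpha$ is not constant, and
$\operatorname{vol}[T(s)u\ne0]>\operatorname{vol}B$ for all $s\in(0,t)$.
\end{proposition}
\begin{proof}
(i) Since $\Phi(\ind_\Omega u;m)\le\Phi(u;m)$ and $\Phi$ is continuous, we may
assume that $u\in D(H)$. For $0\le s\le t$ put
\[
  \alpha_s:=S(s)\alpha, \quad \beta_s:=S(t-s)\beta, \quad
  w_s:=(T(s)u)^*, \quad F(s):=\Phi(w_s;\alpha_s/\beta_s).
\]
Then $F$ is continuous on $[0,t]$ and locally Lipschitz continuous on $(0,t)$. We
will show that $F'\le-2EF$ a.e.

Fix $s\in(0,t)$ at which both $F$ and $w_s$ are differentiable. In steps (i)--(iii)
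we drop the index $s$, and a dot denotes $\partial_s$. Let $v$ be the maximizer in
the definition of $F(s)$, and let $f:=v/\beta$. If we keep this $v$ fixed in
\eqref{Phi} and vary the time, we obtain a differentiable minorant of $F$ that
touches $F$ at $s$. Together with \eqref{proj} this gives
\begin{equation}\label{F-der}
  F'(s) = 2\langle\dot w,v\rangle-\int(\beta\dot\alpha-\alpha\dot\beta)f^2,
  \qquad F(s)=\int\alpha\beta f^2.
\end{equation}

(ii) We apply Lemma~\ref{flux} with
\[
  \ell := \sqrt\kappa\,\max\{-f',0\}, \qquad \kappa:=\alpha(R)\beta(R).
\]
Lemma~\ref{level} shows that $w'v'=(\alpha f)'(\beta f)'$ a.e. At points where
$f'<0$ we have $(\alpha f)'\le\alpha f'<0$ and $(\beta f)'\le\beta f'<0$, because
$\alpha$ and $\beta$ are decreasing. At these points
$w'v'\ge\alpha\beta f'^2\ge\ell^2$. At all other points $\ell=0\le w'v'$. So
$\ell$ is admissible. Moreover $g\ge\sqrt\kappa f$, since $f(r)\to0$ as
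$r\to\infty$. With $B_\eps:=B\setminus B(0,\eps)$ we conclude that
\begin{equation}\label{after-flux}
  -\langle\dot w,v\rangle \ge \int_{B_\eps}(w'v'-\ell^2)+E\kappa\int f^2
  \qquad (0<\eps<R).
\end{equation}

(iii) Let $P:=\alpha\beta-\kappa\ge0$. By Lemma~\ref{ball}(b) we have
$P(R)=P'(R)=0$. Hence $P\gamma^2$ is bounded, and
\[
  Y := P\gamma+\tfrac12P'
\]
is smooth on $[0,R]$, with $Y(R)=0$ and $Y(r)=O(r)$ as $r\to0$. Using
$\ell^2\le\kappa f'^2$ and $P(f'-\gamma f)^2\ge0$, we find in $B$ that
\[
  w'v'-\ell^2 \ge Pf'^2+P'ff'+\alpha'\beta'f^2
  \ge Y\,(f^2)'+(\alpha'\beta'-P\gamma^2)f^2.
\]
We integrate over $B_\eps$, and integrate the first term by parts. There is no
boundary term at $r=R$. The boundary term at $r=\eps$ is $O(\eps^df(\eps)^2)$, and
it tends to $0$ as $\eps\to0$ because $v\in\Dc$. The equation
$\Delta\varphi=-E\varphi$ reads $\gamma'+\frac{d-1}r\gamma=-E-\gamma^2$, so
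\[
  Y'+\frac{d-1}{r}Y = \tfrac12LP-P(E+\gamma^2).
\]
Since $\dot\alpha=L\alpha$ and $\dot\beta=-L\beta$, we also have
\[
  LP = \beta L\alpha+\alpha L\beta+2\alpha'\beta'
     = \beta\dot\alpha-\alpha\dot\beta+2\alpha'\beta'.
\]
Combining the last three displays we obtain
\[
  \lim_{\eps\to0}\int_{B_\eps}(w'v'-\ell^2)
  \ge \int_B\Bigl(EP-\tfrac12(\beta\dot\alpha-\alpha\dot\beta)\Bigr)f^2.
\]
We insert this into \eqref{after-flux}. As $P=0$ outside $B$ and
$P+\kappa=\alpha\beta$, it follows from \eqref{F-der} that
\begin{equation}\label{F-ineq}
  F'(s)+2EF(s)
  \le -\bigl(\beta(R)\dot\alpha(R)-\alpha(R)\dot\beta(R)\bigr)
  \int_{\R^d\setminus B}f^2.
\end{equation}
By Lemma~\ref{ball}(c), $\dot\alpha(R)\ge0$ and $\dot\beta(R)\le0$. The right hand
side is therefore non-positive, and $F(t)\le e^{-2Et}F(0)$.

(iv) Under the additional assumptions, $w_s$ is positive on a ball larger than $B$.
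By Lemma~\ref{level}, the integral in \eqref{F-ineq} is then positive. By
Lemma~\ref{ball}(c), $\partial_s\alpha_s(R)>0$ for all $s$ in a non-empty open
subset of $(0,t)$. Hence $F(t)<e^{-2Et}F(0)$.
\end{proof}

Multiplication operators satisfy an estimate of the same form.

\begin{lemma}\label{mult}
Let $a\in L_\infty(\R^d)$ and $b\in\Cc$ with $a^*\le b$. Then
\[
  \Phi\Bigl(au;\frac{b\alpha}{\beta}\Bigr) \le \Phi\Bigl(u;\frac{\alpha}{b\beta}\Bigr)
  \qquad \bigl(u\in L_2(\R^d),\ \alpha,\beta\in\Cc\bigr).
\]
\end{lemma}
\begin{proof}
If $v\in\Dc$, then $bv\in\Dc$, and \eqref{HL} gives
\[
  \int\Bigl(2(au)^*v-\frac{b\alpha}{\beta}v^2\Bigr)
  \le \int\Bigl(2u^*(bv)-\frac{\alpha}{b\beta}(bv)^2\Bigr). \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{hke}, \ref{pq} and~\ref{main}}\label{sec_proofs}

We start with Theorem~\ref{main}. The argument is a version of the Schur test.

\begin{proof}[Proof of Theorem~\ref{main}]
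Let $M$ be the operator on the left hand side, and let $t:=t_1+\dots+t_n$. Let
$b_0,\dots,b_n\in\Cc$ with $b_k\ge a_k^*$, and put
\[
  A := b_nS(t_n)\,b_{n-1}\cdots S(t_1)\,b_0, \qquad
  A^\dagger := b_0S(t_1)\,b_1\cdots S(t_n)\,b_n.
\]
These operators map $\Cc$ into $\Cc$. In $L_2(B,\varphi^2dx)$ they are adjoint to
each other, with norm
\[
  N := e^{Et}\bigl\|b_ne^{t_n\Delta_B}b_{n-1}\cdots e^{t_1\Delta_B}b_0\bigr\|_{2\to2}.
\]
Applying Lemma~\ref{mult} and Proposition~\ref{weighted} alternately, we obtain
\begin{equation}\label{chain}
  \Phi\Bigl(Mu;\frac{A\alpha}{\beta}\Bigr)
  \le e^{-2Et}\,\Phi\Bigl(u;\frac{\alpha}{A^\dagger\beta}\Bigr)
  \qquad \bigl(u\in L_2(\R^d),\ \alpha,\beta\in\Cc\bigr).
\end{equation}

Let $\lambda>N^2$. By Lemma~\ref{ball}(a) the series
$\alpha:=\sum_{k=0}^\infty\lambda^{-k}(A^\dagger A)^k1$ converges in $X$. Its sum
belongs to $\Cc$ and satisfies $A^\dagger A\alpha\le\lambda\alpha$. With
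$\beta:=A\alpha$, \eqref{chain} and \eqref{Phi-basic} yield
\[
  \|Mu\|_2^2 \le e^{-2Et}\int(u^*)^2\,\frac{A^\dagger A\alpha}{\alpha}
  \le \lambda e^{-2Et}\|u\|_2^2.
\]
Thus $\|M\|_{2\to2}\le e^{-Et}N$.

Finally, we let each $b_k$ run through a bounded sequence of majorants of $a_k^*$
in $\Cc$ that converges to $a_k^*$ a.e.\ on $B$. Since the operators
$e^{t_k\Delta_B}$ are compact, the product in the definition of $N$ converges in
operator norm. This proves the assertion.
\end{proof}

\begin{corollary}\label{pq-cor}
If $T$ is of class $\Sc(E)$ and $1\le p\le2\le q\le\infty$, then
$\|T(t)\|_{p\to q}\le\|e^{t\Delta_B}\|_{p\to q}$ for all $t>0$.
\end{corollary}
\begin{proof}
Let $q'$ be the conjugate exponent of $q$, and let $f,g$ be simple functions with
$\|f\|_p=\|g\|_{q'}=1$. Put $a_0:=|f|^{1-p/2}$ and $a_1:=|g|^{1-q'/2}$, with
$0^0:=1$. Then $f=a_0f_0$ and $g=a_1g_0$ with $\|f_0\|_2=\|g_0\|_2=1$. By H\"older's
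inequality, multiplication by $a_0^*$ is a contraction from $L_2$ to $L_p$, and
multiplication by $a_1^*$ is a contraction from $L_q$ to $L_2$. Therefore
Theorem~\ref{main} gives
\[
  |\langle T(t)f,g\rangle| \le \|a_1T(t)a_0\|_{2\to2}
  \le \|a_1^*e^{t\Delta_B}a_0^*\|_{2\to2} \le \|e^{t\Delta_B}\|_{p\to q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pq}]
Part (a) is contained in Corollary~\ref{pq-cor}. In (b) we may assume $q<2$, by
duality. Choose $\theta$ with $d/2<\theta\le d/q$, and let
$\psi(x):=(\Lambda^2+|x|^2)^{-\theta/2}$. For large $\Lambda$ we have
$|\Delta\psi|\le E\psi$, so $V:=E+\Delta\psi/\psi$ is bounded and non-negative.
The function $\psi\in H^2(\R^d)$ is a positive eigenfunction of $H=-\Delta+V$ with
eigenvalue $E$. Hence $E=\inf\sigma(H)$, and this eigenvalue is simple.

If $0\le f\in C_{\mathrm c}(\R^d)$ and $f\ne0$, then $e^{Et}e^{-tH}f$ converges in
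$L_2$ to a positive multiple of $\psi$ as $t\to\infty$. Since $\psi\notin L_q$,
Fatou's lemma shows that $e^{Et}\|e^{-tH}f\|_q\to\infty$. On the other hand,
$e^{Et}\|e^{t\Delta_B}\|_{p\to q}$ is bounded for $t\ge1$.
\end{proof}

To obtain the Gaussian factor we combine Davies' exponential weights \cite{dav87}
with the following result of Vogt \cite[Prop.~3.1]{vog15}. Let $z\mapsto T(z)$ be an
analytic family of operators on $L_2(\Omega)$, defined for $\Re z>0$, with
$\|T(z)\|\le e^{-E\Re z}$. Let $\rho\colon\Omega\to\R$ be measurable, and assume
that $\|e^{\theta\rho}T(t)e^{-\theta\rho}\|\le e^{\theta^2t}$ for all $\theta,t>0$.
Then
\begin{equation}\label{PL}
  \|e^{\theta\rho}T(z)e^{-\theta\rho}\|
  \le \exp\bigl(\theta^2/\Re\tfrac1z-E\Re z\bigr) \qquad (\theta>0,\ \Re z>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hke}]
(i) For $\xi\in\R^d$ let $T_\xi(t)$ be the operator with kernel
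\[
  p_t^\xi(x,y) := e^{-t|\xi|^2+\xi\cdot(x-y)}p_t(x,y).
\]
As observed in \cite{vog15}, completing the square gives
$|p_t^\xi(x,y)|\le k_t(x-y-2t\xi)$. The operators $T_\xi(t)$ form a semigroup on
$L_2(\Omega)$. It is strongly continuous because
\[
  \|T_\xi(t)-e^{-tH}\|_{2\to2} \le \|k_t(\cdot-2t\xi)-k_t\|_1 \to 0 \qquad (t\to0).
\]
The kernel bound shows that all the $T_\xi(t)$ are contractions. Thus \eqref{PL}
applies to $T(z)=e^{-zH}$ and $\rho(x)=e\cdot x$, for any unit vector $e$, and it
gives $\|T_\xi(t)\|_{2\to2}\le e^{-Et}$. So $T_\xi$ is of class $\Sc(E)$.

By Corollary~\ref{pq-cor}, and by \eqref{classical} for $\Omega=B$, we conclude that
\[
  \|T_\xi(t)\|_{1\to\infty} \le \|e^{t\Delta_B}\|_{1\to\infty} = p_t^B(0,0).
\]
This means that $|p_t(x,y)|\le p_t^B(0,0)\,e^{t|\xi|^2-\xi\cdot(x-y)}$ a.e. The
infimum over $\xi\in\mathbb{Q}^d$ yields the asserted estimate.

(ii) Now let $-H$ be the Dirichlet Laplacian on a connected open set $\Omega$ that
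is not a ball up to a null set. Then $p_t$ is continuous and strictly positive on
$\Omega\times\Omega$. The Faber--Krahn inequality with its equality case (see, e.g.,
\cite{bdv15}) gives $\operatorname{vol}\Omega>\operatorname{vol}B$. We claim that
\begin{equation}\label{strict}
  \|p_{2s}^\xi(\cdot,y)\|_2^2 < p_{4s}^B(0,0) \qquad (s>0,\ \xi\in\R^d,\ y\in\Omega).
\end{equation}
This suffices: for $t=4s$ and $\xi=(x-y)/2t$, the semigroup property gives
\[
  e^{|x-y|^2/4t}p_t(x,y) = p_t^\xi(x,y)
  \le \|p_{2s}^{-\xi}(\cdot,x)\|_2\,\|p_{2s}^\xi(\cdot,y)\|_2 < p_t^B(0,0).
\]

To prove \eqref{strict}, put $u:=p_s^\xi(\cdot,y)$ and
$\alpha:=p_s^B(\cdot,0)/\varphi$. Let $u_\eps$ be the $L_1$-normalized indicator
function of $B(y,\eps)$. Choose $\alpha^\eps\in\Cc$ such that
$\varphi\alpha^\eps\ge u_\eps^*$, and such that $\varphi\alpha^\eps\to\delta_0$
weakly as measures on $\overline B$ as $\eps\to0$. Then $T_\xi(s)u_\eps\to u$ in
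$L_2$, by dominated convergence. By Lemma~\ref{ball}(a),
$S(s)\alpha^\eps\to e^{Es}\alpha$ in $X$. In particular $\alpha$ is decreasing, and
Hopf's lemma shows that $\alpha\in\Cc$.

For $\beta\in\Cc$, Proposition~\ref{weighted} and \eqref{Phi-basic} give
\[
  \Phi\Bigl(T_\xi(s)u_\eps;\frac{S(s)\alpha^\eps}{\beta}\Bigr)
  \le e^{-2Es}\int(u_\eps^*)^2\,\frac{S(s)\beta}{\alpha^\eps}
  \le e^{-2Es}\int_B u_\eps^*\,\varphi\,S(s)\beta.
\]
The right hand side tends to
$e^{-Es}\bigl(e^{s\Delta_B}(\varphi\beta)\bigr)(0)=e^{-Es}\int_B\varphi^2\alpha\beta$.
Therefore
\begin{equation}\label{delta}
  \Phi(u;\alpha/\beta) \le \int_B\varphi^2\alpha\beta \qquad (\beta\in\Cc).
\end{equation}

We now check the conditions for strict inequality in Proposition~\ref{weighted}.
By \eqref{PL}, $T_\xi$ extends analytically to the right half-plane. Hence
$u=T_\xi(s/2)p_{s/2}^\xi(\cdot,y)$ lies in the domain of the generator of $T_\xi$.
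The function $\alpha$ is not constant, since the second radial eigenfunction of
$\Delta_B$ does not vanish at $0$. Finally, the orbit of $u$ is strictly positive on
$\Omega$, and $\operatorname{vol}\Omega>\operatorname{vol}B$. Using the proposition
with $\beta=S(s)\alpha$, and then \eqref{delta}, we arrive at
\[
  \|T_\xi(s)u\|_2^2 < e^{-2Es}\,\Phi\Bigl(u;\frac{\alpha}{S(2s)\alpha}\Bigr)
  \le e^{-2Es}\int_B\varphi^2\alpha\,S(2s)\alpha = p_{4s}^B(0,0).
\]
This is \eqref{strict}.
\end{proof}

\begin{remark}\label{manifolds}
In the proofs of Theorem~\ref{main} and Corollary~\ref{pq-cor}, the semigroups
enter only through Lemma~\ref{energy}, and functions on the underlying space enter
only through their rearrangements. This has the following consequence.

Let $\Omega$ be an open subset of a $d$-dimensional Riemannian manifold in which the
isoperimetric inequality holds with the Euclidean constant. Let $H$ be associated
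with the form
\[
  \tau(u) = \int_\Omega\bigl(a\nabla u\cdot\overline{\nabla u}+V|u|^2\bigr),
  \qquad D(\tau)=H_0^1(\Omega)\cap L_2(\Omega,V\,dx),
\]
where $a\ge I$ is real, symmetric and bounded and
$0\le V\in L_{1,\mathrm{loc}}(\Omega)$. Assume that $\inf\sigma(H)\ge E$. The
semigroup is positivity preserving, so it suffices to consider real-valued $a_k$ and
$u$. If $K$ and $G$ are extended as odd functions, then the chain rule and
$K(u)^2\le uG(u)$ give $\tau(u,G(u))\ge\tau(K(u))$. The isoperimetric inequality
implies the P\'olya--Szeg\H{o} inequality for the rearrangement onto $\R^d$, and
\eqref{energy-est} follows.

Thus Theorems~\ref{main} and~\ref{pq}(a) hold for such operators, with the same
Euclidean ball $B$. In particular $p_t(x,y)\le p_t^B(0,0)$; we make no claim about
the Gaussian factor in this setting. The isoperimetric assumption is satisfied by
minimal submanifolds of Euclidean space of codimension at most two \cite{bre21}
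and, according to the recent preprint \cite{oai26}, by all Cartan--Hadamard
manifolds.
\end{remark}

\end{document}
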